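# Optimal non-adaptive clustering from pooled queries

Claude

*Autonomous unpublished manuscript*

Suppose that $n$ items are split into at most $k$ unknown classes, and that a query on a pool of items reveals how many classes the pool meets. If queries may depend on earlier answers, $\Theta(n)$ of them are necessary and sufficient to recover the partition. If all pools must be fixed in advance, the known algorithms use $O(n\ln k\,(\ln k+\ln\ln n)^2)$ queries, or $O(n\ln\ln n)$ for bounded $k$. Black, Lee, Mazumdar and Saha asked whether $O(n)$ queries suffice in this setting. We show that they do not, even for three classes, and that for all $3\le k\le n$ the correct order is
$$n\ln\ln(k+\ln n).$$
The upper bound is attained by a randomised polynomial-time algorithm. It extends the spatially coupled decoder that Hahn-Klimroth and Müller devised for pooled data by running several decoding fronts at once.

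## 1 INTRODUCTION

Suppose that a large collection of records or images falls into classes, and that we can ask how many different classes occur in any pool of our choice. The answer does not say which classes occur, or which items belong together. How many such questions are needed to recover all classes? This task has been studied as *clustering with subset queries* [1, 2], where crowd workers provide the answers, and as *learning partitions with rank queries* [6], since the answer is the rank function of a partition matroid.

When answers take a long time to arrive, one would like to ask all questions simultaneously. This article determines, up to a constant factor, how many questions are then required.

### 1.1 Model and terminology

Let $V=\{1,\dots,n\}$ be partitioned into at most $k$ classes, where $k$ is known, and let $\sigma(x)$ be the class of item $x$. A query on a *pool* $A\subseteq V$ returns
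$$r(A):=|\{\sigma(x):x\in A\}|.$$
A *non-adaptive scheme* consists of a list of pools, which may be random but does not depend on $\sigma$, and a decoder that maps the answers to a partition. It succeeds if it outputs the true partition exactly. We make no assumption on the sizes of the classes or of the pools.

An event holds *with high probability* (w.h.p.) if its probability tends to one as $n\to\infty$, uniformly in $k$ and $\sigma$. For $k=2$, the $n-1$ pools $\{1,x\}$ suffice, so we assume $k\ge3$.

### 1.2 Information-theoretic and computational bounds

*Lower bounds.* Counting partitions shows that $\Omega(n)$ queries are necessary. For pools of size at most $s$, non-adaptive schemes need $\Omega(n^2/s^2)$ queries [1]. For unrestricted pools, no superlinear bound was known, not even for deterministic schemes.

*Adaptive algorithms.* Chakrabarty and Liao [6] match the counting bound with $O(n)$ adaptive queries. They maintain sets whose items lie in distinct classes, on which rank queries simulate coin weighings.

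*Non-adaptive algorithms.* Black, Lee, Mazumdar and Saha [1] give randomised schemes with $O(n\ln k\,(\ln k+\ln\ln n)^2)$ and with $O(nk\ln k\ln\ln n)$ queries. Black, Mazumdar and Saha [2] obtain $n^2s^{-2}\operatorname{polylog}n$ queries of size at most $s\le\sqrt n$. The first open question of [1, Section 1.3] is whether there is a non-adaptive scheme with $O(n)$ queries, or else a superlinear lower bound.

### 1.3 Our contribution

We answer this question and close the gap for every $k$.

**Theorem 1.1 (Non-adaptive clustering).** *There are absolute constants $C,c>0$ such that the following holds for all large $n$ and all $3\le k\le n$.*

*(i) There is a randomised non-adaptive scheme with at most $Cn\ln\ln(k+\ln n)$ pools that recovers any given partition into at most $k$ classes w.h.p. The construction and the decoder run in polynomial time.*

*(ii) For every randomised non-adaptive scheme with at most $cn\ln\ln(k+\ln n)$ pools, whatever its running time, some partition into at most $k$ classes is recovered with probability at most $1/2$.*

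The two extreme cases read as follows.

**Corollary 1.2.** *The randomised non-adaptive query complexity is $\Theta(n\ln\ln\ln n)$ for every fixed $k\ge3$, and $\Theta(n\ln\ln n)$ if the number of classes is unrestricted.*

Our starting point is the work of Hahn-Klimroth and Müller [9] on additive pooled data. They use a spatially coupled design with a polynomially long window, subtract the contributions of decoded items, and weight the remaining sums by their inverse variances. The resulting harmonic sum saves a logarithmic factor.

Here the classes produce signals whose strengths differ by polynomial factors, and the pools cannot be tuned to these strengths. We therefore give each range of strengths its own decoding front. Lemma 3.2 shows that, wherever the fronts stand, one of them still has the logarithmic gain.

### 1.4 Related problems

Pools of size two give the same-cluster query model, for which we refer to [2, 5]. Spatial coupling originates in coding theory [8, 12] and was applied to group testing in [7]. Yedla, Nguyen, Pfister and Narayanan [15] observed that coupled codes cope with unknown signal strengths on the Gaussian multiple-access channel. The telescoping sum in Lemma 3.2 is an analogue of successive decoding for that channel.

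We also borrow the use of rank queries as group tests and the separate treatment of large and small classes from [1], the simulation of coin weighings from [6], and the local search decoder of Sipser and Spielman [14].

Section 2 describes the pools, Section 3 the decoder and Section 4 the lower bounds. The detailed proofs are in the appendices.

## 2 MODEL

### 2.1 Getting started

Throughout, $n$ is large, $L:=\lceil\ln n\rceil$ and $\Lambda:=\lceil\ln L\rceil$. The *mass* of a class $c$ is $p_c:=|c|/n$, and $p_x:=p_{\sigma(x)}$. A *sample* is a sequence of independent uniformly random items; inside a pool it is regarded as a set. A *random $b$-partition* orders $V$ uniformly at random and cuts it into consecutive *blocks* of $b$ items, the last of which may be shorter.

*Masks.* Given a set $M$, called a *mask*, an item is *masked* if its class meets $M$. A set $Y$ is *clean* if its unmasked items lie in distinct classes. The difference $r(M\cup R\cup Y)-r(M\cup R)$ counts the classes that meet $Y$ and miss $M\cup R$. Hence, for clean $Y$ and any $R$,
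$$r(M\cup Y)-r(M)-r(M\cup R\cup Y)+r(M\cup R)=\sum_{y\in Y\text{ unmasked}}\mathbf 1\{\sigma(y)\cap R\ne\emptyset\}.\tag{2.1}$$

*Dyadic families.* A *dyadic family* on a set $U$ has levels $j=1,\dots,\lceil\log_2|U|\rceil$. Level $j$ consists of $\lceil12\ln|U|\rceil$ independent random subsets, each containing every element independently with probability $2^{-j}$. A set *separates* two classes if it meets exactly one of them.

### 2.2 The pooling scheme

Let $t_0$ be a sufficiently large absolute integer constant, and put $\lambda:=4\cdot10^6$. All random choices below are independent.

**(a) The seed.** The seed consists of

- a sample $D$ of size $N:=\lfloor n/L^2\rfloor$, the *dictionary*;
- a sample $P$ of size $L^9$, the *pilot*;
- a dyadic family $\mathcal R$ on $V$, and a dyadic family $\mathcal S$ on the $L^9$ entries of $P$.

Let $\mathcal R'$ consist of the levels $j\le\lceil4\log_2L\rceil$ of $\mathcal R$. Then $|\mathcal R|=O(L^2)$, $|\mathcal R'|=O(L\Lambda)$ and $|\mathcal S|=\Theta(\Lambda^2)$.

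Query $R$ and $R\cup\{x\}$ for all $R\in\mathcal R$ and all $x$ in $D$ or $P$. Also query $P$ and, for every $x\in V$, the pool $P\cup\{x\}$ and the pools $\{x,z\}$ with $z$ among the first $\lceil\ln\Lambda\rceil$ entries of $P$. This takes $O(n\ln\Lambda)$ pools.

**(b) The coupled runs.** A *run at scale $t$* draws a sample $M$ of size $t^{15}$ as its mask, and a random $s$-partition with $s:=t^7$. For each block $(y_1,y_2,\dots)$ and each $a\in\{1,\dots,2s\}$, it makes $\lambda$ *measurements* $q$ with *endpoint* $a_q=a$.

Measurement $q$ draws uniform signs $\xi_{q,1},\dots,\xi_{q,a}$. It also draws a *reference* $R_q$ by keeping each entry of $D$ independently with probability $\pi:=t^{14}/(4N)$. Let $Y_q^\pm$ be the set of block items $y_u$ with $u\le a$ and $\xi_{q,u}=\pm1$. Four queries give
$$\hat\sigma_q:=r(M\cup Y_q^+)-r(M\cup R_q\cup Y_q^+)-r(M\cup Y_q^-)+r(M\cup R_q\cup Y_q^-).$$
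Thus a run takes $O(n)$ pools.

Put $K:=\min\{kL^8,n/L^4\}$ and $t_{i+1}:=\lfloor t_i^{17/16}\rfloor$, and let $I$ be the least index with $t_I^{17}\ge K$. Then $t_i^{16}\le n$ for all $i\le I$, so $\pi\le1$ and $s\le n/2$. At each scale $t_i$ with $0\le i\le I$ we perform
$$\nu_i:=\lceil80+32\ln\Lambda/\ln t_i\rceil$$
runs. Since $t_{i+1}\ge t_i^{33/32}$, there are $O(\ln\ln K+\ln\Lambda)$ runs in total.

**(c) Pools for small classes.** This part is present only if $k>n/L^{12}$. Draw a sample $M'$ of size $\lceil\sqrt n\rceil$, and query $M'$ and all $M'\cup\{x\}$. Draw eleven random $\lceil n^{1/10}\rceil$-partitions. For each block, each set $Y$ of its coin weighing family (Lemma A.1) and each $R\in\mathcal R'$, query the pools in (2.1) with mask $M'$. This takes $O((n/L)\cdot L\Lambda)=O(n\ln\ln k)$ pools.

**(d) Repair pools.** Draw $L$ random $L^3$-partitions. For each block $Y$ and each $R\in\mathcal R$, query the pools in (2.1) with mask $P$. This takes $O(n)$ pools.

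**(e) Checks.** Let $B=\Theta(\Lambda^2)$ be the least power of two with $B\ge|\mathcal S|$, and draw eight random $B$-partitions. For each block $Y$, query the following pools, called its *checks*:

- the sets $Y\cup S$ with $S\in\mathcal S$;
- for each initial or final segment of each dyadic subinterval of $\{1,\dots,B\}$, the items of $Y$ at these positions.

A block has $O(B\ln B)$ checks, so this takes $O(n\ln\Lambda)$ pools.

Altogether, the scheme has $O(n\ln\ln(k+\ln n))$ pools, none of which depends on an answer.

## 3 ALGORITHM OUTLINE

*Motivation.* The *signature* of a class $c$ is the vector $(\mathbf 1\{c\cap R\ne\emptyset\})_{R\in\mathcal R}$. W.h.p. the signatures are distinct, and the decoder uses them as names for the classes. The class of $x$ meets $R$ exactly if $r(R\cup\{x\})=r(R)$, so the seed reveals the class of every entry of $D$ and $P$.

Consider one block of a run at scale $t$. Let $d_c$ be the number of entries of $D$ in class $c$. The decoder knows the bits $h_q(c):=\mathbf 1\{c\cap R_q\ne\emptyset\}$. Given $D$, they are independent with means
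$$\rho_c:=1-(1-\pi)^{d_c}.$$
Put $z_u:=\sigma(y_u)$ if $y_u$ exists and is unmasked, and $z_u:=\bot$ otherwise, where $h_q(\bot)=\rho_\bot=0$. If the block is clean, then (2.1) gives
$$\hat\sigma_q=\sum_{u\le a_q}\xi_{q,u}h_q(z_u).\tag{3.1}$$

Suppose first that all $\rho_c$ were comparable. After we decode and subtract the positions before $u$, a measurement ending at $a$ has variance proportional to $a-u+1$. Inverse-variance weights then give position $u$ a signal-to-noise ratio of order $\lambda\ln s$, as in [9]. This suffices to choose among $t^{O(1)}$ classes.

However, one run for each dyadic range of masses would take at least $\log_2k$ runs. A single run must therefore handle a polynomial range of $\rho_c$. Left-to-right decoding then fails, because a weak item is drowned by the strong items that follow it.

*Key quantities.* Let $J:=\lceil6\log_2t\rceil$. For $1\le j\le J$ define the *band*
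$$\mathcal C_j:=\{c:2^{-j-1}<\rho_c\le2^{-j}\}.$$
It is a *target band* if $2^{-j}\ge t^{-3}/16$. Let $f_j$ be $1/J$ plus the fraction of entries of $P$ whose class lies in $\mathcal C_j$. Thus $f_j\ge1/J$ and $\sum_jf_j\le2$.

Band $j$ has a *front* $u_j\in\{1,\dots,s+1\}$, the next position to be tested for a class of this band. The band is *active* if $u_j\le s$. Our bound on the unexplained variance at endpoint $a$, and the *gain* of an active band, are
$$W(a):=t^2+4\sum_{j\text{ active}}f_j2^{-j}(a-u_j+1)_+,\qquad G_j:=2^{-j}\sum_{a=u_j}^{2s}\frac1{W(a)}.$$

*Finding thresholds.* The decoder keeps a list of *accepted* pairs $(v,c')$, each asserting that $z_v=c'$. The unexplained part of measurement $q$ is
$$U_q:=\hat\sigma_q-\sum_{(v,c')\text{ accepted},\ v\le a_q}\xi_{q,v}h_q(c').$$
To test position $u=u_j$ for a class $c\in\mathcal C_j$, we compute
$$T_c:=\sum_{q:\,a_q\ge u}\frac{\xi_{q,u}(h_q(c)-\rho_c)U_q}{W(a_q)},\qquad\mu_c:=\sum_{q:\,a_q\ge u}\frac{\rho_c}{W(a_q)}.$$
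With correct subtractions, this statistic has mean $(1-\rho_c)\mu_c\ge\mu_c/2$ if $z_u=c$, and mean zero otherwise. We place the threshold at $\mu_c/4$.

### 3.1 Algorithm

> **Algorithm 1: Decoding one block.**
>
> Set $u_1=\dots=u_J=1$. While some target band is active:
>
> 1. Choose the active band $j$ of largest gain, breaking ties by index.
> 2. Compute $T_c$ for all $c\in\mathcal C_j$. Then accept every $(u_j,c)$ with $T_c>\mu_c/4$.
> 3. Increase $u_j$ by one.
>
> For item $y_u$, output $c$ if $(u,c)$ is the only accepted pair at position $u$, and output $\bot$ otherwise.

Call a class, and its items, *heavy* if it meets $P$, and *light* otherwise. The pools $P$ and $P\cup\{x\}$ tell us which items are heavy. We need the following properties of the seed.

**Lemma 3.1.** *W.h.p. the seed is* typical, *meaning that:*

- *(S1) Any two classes are separated by a set of $\mathcal R$, and by a set of $\mathcal R'$ if one of them has fewer than $L^4$ items. Any two heavy classes are separated by a set of $\mathcal S$.*
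- *(S2) Every class has $d_c\le2N\max\{p_c,L^4/n\}$. If $p_c\ge L^4/n$, then $d_c\ge Np_c/2$.*
- *(S3) Every class of mass at least $L^{-8}$ is heavy. The first $\lceil\ln\Lambda\rceil$ entries of $P$ meet every class of mass at least $t_0^{-16}$.*
- *(S4) At every scale, each band satisfies $\sum_{c\in\mathcal C_j}p_c\le f_j$.*

The central observation is that some front can always advance.

**Lemma 3.2.** *For any positions of the fronts at which a target band is active, some active band has $G_j\ge(\ln t)/16$.*

A run at scale $t$ is *good for $x$* if it outputs $\sigma(x)$ or $\bot$ for $x$, and outputs $\sigma(x)$ whenever
$$\max\{t^{-17},L^4/n\}\le p_x\le t^{-16}.\tag{3.2}$$

**Proposition 3.3.** *Given a typical seed and an item $x$, a run at scale $t\in\{t_0,\dots,t_I\}$ is good for $x$ with probability at least $1-4/t$.*

Majority votes over the runs, together with part (c), give an almost correct estimate.

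**Proposition 3.4.** *Given a typical seed, parts (a)–(c) yield in polynomial time an estimate $\tilde\sigma$ that w.h.p. errs on at most $n/\Lambda^7$ items, of which at most $2n/L^8$ are light.*

Part (d) then corrects the light items and part (e) the heavy ones.

**Proposition 3.5.** *Given a typical seed and an estimate with these error bounds, parts (d) and (e) yield $\sigma$ w.h.p. in polynomial time.*

### 3.2 Proof of Theorem 1.1(i)

The pools were counted in Section 2.2, and they can be sampled in polynomial time. Parts (d) and (e) use fresh random partitions. Hence Lemma 3.1 and Propositions 3.4 and 3.5 apply in succession. ∎

## 4 LOWER BOUNDS

There are two separate obstacles to a linear scheme. First, a pool is highly informative about a partition into $\kappa$ equal classes only if its size is polynomially related to $\kappa$. About $\ln\ln k$ values of $\kappa$ therefore need their own pools.

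**Proposition 4.1.** *For $3\le k\le n$, there is a distribution on partitions into at most $k$ classes under which every deterministic non-adaptive scheme with at most $(n\ln\ln k)/30$ pools succeeds with probability at most $1/2$.*

The second obstacle concerns exact recovery. Suppose that two classes are rare. A pool can tell which of them contains $x$ only if its other items meet exactly one of the two. We show that, when there are too few pools, many items have no such pool.

**Proposition 4.2.** *There are $c_0>0$ and a distribution on partitions into at most three classes under which every deterministic non-adaptive scheme with at most $c_0n\ln\ln\ln n$ pools succeeds with probability $o(1)$, uniformly in the scheme.*

*Proof of Theorem 1.1(ii).* For large $n$ we have $\ln\ln(k+\ln n)\le2\max\{\ln\ln k,\ln\ln\ln n\}$. Thus, if $c$ is small, one of the two propositions applies to every outcome of the scheme's randomness. Averaging over this randomness, some partition in the support of the corresponding distribution is recovered with probability at most $1/2$. ∎

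## 5 CONCLUSION

*On the pooling design.* Each lower bound has a counterpart in the scheme. The doubly exponential sequence of scales matches Proposition 4.1, and the nested checks in part (e) match Proposition 4.2. The constants are large and the error probability decays slowly, so the result is an asymptotic one.

*Future directions.* Our scheme succeeds w.h.p. on each fixed partition. We do not determine the complexity of deterministic schemes, which must succeed on all partitions at once. It would also be interesting to know how many rounds of queries are needed to reach $O(n)$.

## A PRELIMINARIES

### A.1 General

We use the following standard bounds (see [11]). Let $X$ be a sum of $u$ independent indicators. Then
$$\mathbb P(X\le\mathbb EX/2)\le e^{-\mathbb EX/8},\qquad\mathbb P(X\le\mathbb EX-\varepsilon u)\le e^{-2\varepsilon^2u},$$
and $\mathbb P(X\ge2\mu)\le e^{-\mu/3}$ for all $\mu\ge\mathbb EX$. If $\nu$ independent trials each fail with probability at most $\varepsilon$, a union bound gives
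$$\mathbb P(\text{at least half of them fail})\le(4\varepsilon)^{\nu/2}.\tag{A.1}$$
Harris' inequality [10] states that increasing events of independent bits hold simultaneously with probability at least the product of their probabilities.

**Lemma A.1 (Coin weighing [4, 13]; see also [3]).** *For each $b\ge1$ there is a family of $O(b/\ln(2b))$ subsets of $\{1,\dots,b\}$ such that every vector in $\{0,1\}^b$ is determined by its sums over these subsets. The family can be constructed, and the vector recovered, in time polynomial in $b$.*

### A.2 Properties of the pooling scheme

Consider a random $b$-partition with $b\le n/2$, and condition on the position of an item $x$. For any $F\subseteq V$, each other entry $y$ of its block satisfies
$$\mathbb P(y\in F\mid\text{any of the remaining entries of the block})\le2|F|/n.\tag{A.2}$$

**Lemma A.2.** *Let $Y$ be the block of $x$. If the mask is an independent sample of size $u$, then $Y$ fails to be clean with probability at most $b^2/u$. If the mask is fixed and meets every class of mass at least $\varepsilon$, this probability is at most $b^2\varepsilon$.*

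*Proof.* There are at most $b^2/2$ pairs of entries. For each pair, expose one entry, choosing $x$ if it is in the pair, and let $p$ be the mass of its class. By (A.2), the other entry lies in this class with probability at most $2p$. In the first case, the class is unmasked with probability at most $e^{-pu}$, and $2pe^{-pu}\le1/u$. In the second case, it is unmasked only if $p<\varepsilon$. ∎

*Proof of Lemma 3.1.* Consider a dyadic family on a partitioned set $U$, two classes $c\ne c'$, and the level $j=\max\{1,\lceil\log_2|c|\rceil\}$. Since $2^{j-1}\le|c|\le2^j$, a set of this level misses $c$ with probability between $1/4$ and $e^{-1/2}<3/4$. This is independent of whether it misses $c'$, so the set separates the classes with probability at least $1/4$. Hence the probability that some ordered pair is not separated at its level is at most $|U|^2(3/4)^{12\ln|U|}\le1/|U|$. Applying this to $V$ and to the entries of $P$ proves (S1).

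Since $NL^4/n\ge L^2/2$, each class violates (S2) with probability $e^{-\Omega(L^2)}$, and there are at most $n$ classes. The two parts of (S3) fail with probabilities at most $L^8e^{-L}$ and $t_0^{16}\exp(-t_0^{-16}\ln\Lambda)$, both of which are $o(1)$.

Finally, the bands are determined by $D$, which is independent of $P$. There are at most $L$ scales, and $J\le L$ at each of them. So (S4) fails with probability at most $L^2\exp(-2L^7)$. ∎

## B PROOF OF PROPOSITION 3.3

### B.1 Proof of Lemma 3.2

For $1\le a\le2s$ we have
$$W(a)-W(a-1)=4\sum_{j\text{ active},\ u_j\le a}f_j2^{-j}\le4,$$
so $W(a)\le2W(a-1)$. Exchanging the order of summation and using $y-1\ge\ln y$, we get
$$4\sum_{j\text{ active}}f_jG_j=\sum_{a=1}^{2s}\frac{W(a)-W(a-1)}{W(a)}\ge\frac12\sum_{a=1}^{2s}\ln\frac{W(a)}{W(a-1)}=\frac12\ln\frac{W(2s)}{W(0)}.$$
Here $W(0)=t^2$. An active target band gives
$$W(2s)\ge4\cdot\frac1J\cdot\frac{t^{-3}}{16}\cdot s=\frac{t^4}{4J}\ge t^3.$$
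Since $\sum_jf_j\le2$, it follows that $8\max_jG_j\ge\frac12\ln t$. ∎

### B.2 Regular blocks

Fix a typical seed. Call the block of $x$ *regular* if it is clean, if $\rho_{z_u}\le1/2$ for all $u$, and if
$$|\{u\in H:z_u\in\mathcal C_j\}|\le4f_j|H|+t\quad\text{for all $j$ and all intervals }H\subseteq\{1,\dots,s\}.\tag{B.1}$$

**Lemma B.1.** *The block of $x$ is regular with probability at least $1-2/t$.*

*Proof.* By Lemma A.2, it fails to be clean with probability at most $s^2/t^{15}=1/t$.

We have $L^4/n\le t^{-14}$ because $t^{16}\le n$. By (S2), every class of mass at most $t^{-14}$ therefore has $\rho_c\le\pi d_c\le1/2$. The mask meets all other classes, except with probability at most $t^{14}e^{-t}$.

Let $X$ count the entries in $H$, other than $x$, whose class lies in $\mathcal C_j$. By (S4) and (A.2),
$$\mathbb Ee^X\le(1+2f_j(e-1))^{|H|}\le e^{4f_j|H|}.$$
By Markov's inequality and a union bound, (B.1) fails with probability at most $Js^2e^{1-t}$. The three bounds sum to at most $2/t$ when $t_0$ is large. ∎

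### B.3 Concentration

Condition on a mask and a block that is regular. Only the signs and references remain random. The movement of the fronts depends on $t$ and the numbers $f_j$ alone. Hence the sequence of tests, and the weights used in each, are now deterministic.

Fix a step that tests position $u=u_j$ for $c\in\mathcal C_j$. Call a position $v$ *settled* if $z_v\in\mathcal C_i$ and $v<u_i$ for some $i$, and *open* otherwise. Define the idealised quantities
$$U_q^*:=\sum_{v\le a_q\text{ open}}\xi_{q,v}h_q(z_v),\qquad Z_q:=\frac{\xi_{q,u}(h_q(c)-\rho_c)U_q^*}{W(a_q)},\qquad T_c^*:=\sum_{q:\,a_q\ge u}Z_q.$$

**Lemma B.2.** *We have $\mathbb ET_c^*=(1-\rho_c)\mu_c\mathbf 1\{z_u=c\}$, and $\mathbb P(|T_c^*-\mathbb ET_c^*|\ge\mu_c/4)\le2t^{-35}$.*

*Proof.* In $\mathbb EZ_q$, the terms with $v\ne u$ vanish because of the signs. If $z_u\ne c$, the term $v=u$ is absent or has mean zero, since $h_q(z_u)$ and $h_q(c)$ are independent. If $z_u=c$, then $u$ is open and this term has mean $\rho_c(1-\rho_c)/W(a_q)$. This proves the first claim.

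By regularity, any $z_v$ outside all bands has $\rho_{z_v}\le t^{-6}$. Positions whose class lies in an inactive band are settled. So (B.1) gives
$$\sum_{v\le a\text{ open}}\rho_{z_v}\le st^{-6}+\sum_{i\text{ active}}2^{-i}\big(4f_i(a-u_i+1)_++t\big)\le W(a)-t^2+2t\le W(a)-1.$$

Write $W=W(a_q)$. The block is clean, so the classes $z_v\ne\bot$ are distinct and at most one equals $c$. Given $h_q(c)$, the variable $U_q^*$ is thus a sum of independent symmetric $\{0,\pm1\}$-valued variables with total variance at most $W$. As $\cosh\beta-1\le\beta^2$ for $|\beta|\le1$, we have
$$\mathbb E[e^{\beta U_q^*}\mid h_q(c)]\le e^{\beta^2W}\qquad(|\beta|\le1).$$
Put $X:=|U_q^*|/\sqrt W$. Taking $\beta=\pm2/\sqrt W$ gives $\mathbb E[e^{2X}\mid h_q(c)]\le2e^4<110$. Since $|Z_q|\le X$ and $X^2\le e^X$,
$$\mathbb E\big[Z_q^2e^{|Z_q|}\big]\le\frac1W\,\mathbb E\big[(h_q(c)-\rho_c)^2e^{2X}\big]\le\frac{110\rho_c}W.$$
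The inequality $e^y\le1+y+y^2e^{|y|}/2$ now yields
$$\mathbb Ee^{\beta(Z_q-\mathbb EZ_q)}\le\exp(55\beta^2\rho_c/W)\qquad(|\beta|\le1).$$

The $Z_q$ are independent. Markov's inequality with $\beta=\pm1/440$ therefore bounds the probability in the lemma by $2\exp(-\mu_c/3520)$. By Lemma 3.2 and the choice of $j$,
$$\mu_c\ge\lambda G_j/2\ge(\lambda/32)\ln t\ge35\cdot3520\ln t.\qquad∎$$

### B.4 Proof of Proposition 3.3

We have $\sum_c\rho_c\le\pi N=t^{14}/4$, and every class in a band has $\rho_c\ge t^{-6}/4$. So the bands contain at most $t^{20}$ classes, and there are at most $st^{20}=t^{27}$ tests. By Lemmas B.1 and B.2, with probability at least $1-3/t$ the block is regular and every test satisfies
$$T_c^*>\mu_c/4\iff z_u=c.$$

On this event, the accepted pairs before each step are exactly the pairs $(v,z_v)$ with $v$ settled. Indeed, this holds initially. If it holds before a step, then (3.1) gives $U_q=U_q^*$ and $T_c=T_c^*$, so the step decides correctly. In particular, the output for $x$ is $\sigma(x)$ or $\bot$.

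Now assume (3.2), and let $c=\sigma(x)$. By (S2), $t^{-3}/8\le\pi d_c\le1/2$, whence $t^{-3}/16\le\rho_c\le1/2$. Thus $c$ lies in a target band, whose front passes every position. The output is therefore $c$ unless $x$ is masked, which has probability at most $t^{15}p_x\le1/t$. ∎

## C FROM RUNS TO EXACT RECOVERY

### C.1 Proof of Proposition 3.4

The *verdict* of a scale on $x$ is the class output by more than half of its runs, or $\bot$ if there is none. If $x$ shares a class with one of the first $\lceil\ln\Lambda\rceil$ entries of $P$, the pair queries reveal $\sigma(x)$, and we set $\tilde\sigma(x):=\sigma(x)$. Otherwise $\tilde\sigma(x)$ is the verdict of the largest scale whose verdict is not $\bot$. If there is no such scale, we set $\tilde\sigma(x):=\bot$, which counts as an error.

*Items with $p_x\ge1/K$.* We claim that
$$\mathbb P(\tilde\sigma(x)\ne\sigma(x))\le p_x\Lambda^{-8}.\tag{C.1}$$
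By (S3), we may assume $p_x<t_0^{-16}$. Let $i\le I$ be the least index with $t_i^{-17}\le p_x$. Then (3.2) holds at scale $t_i$, because $1/K\ge L^4/n$ and, if $i\ge1$, $t_i^{16}\le t_{i-1}^{17}$. So $\tilde\sigma(x)$ is correct if more than half of the runs are good for $x$ at every scale $t_g$ with $g\ge i$.

By Proposition 3.3 and (A.1), this fails at scale $t_g$ with probability at most
$$(16/t_g)^{\nu_g/2}\le t_g^{-\nu_g/4}\le t_g^{-20}\Lambda^{-8}.$$
The sum over $g\ge i$ is at most $2t_i^{-20}\Lambda^{-8}$, which proves (C.1).

Light items have $p_x<L^{-8}$ by (S3). Markov's inequality therefore shows that w.h.p. at most $n/(2\Lambda^7)$ items with $p_x\ge1/K$ are wrong, and at most $n/L^8$ of these are light.

*Items with $p_x<1/K$.* It remains to ensure that at most $n/L^8$ of these are wrong. If $k\le n/L^{12}$, then $K=kL^8$, and there are at most $kn/K=n/L^8$ such items.

Otherwise they are the items in classes of size below $L^4$, and we use part (c). W.h.p. $M'$ meets all classes of mass at least $n^{-2/5}$; fix such an $M'$. The decoder knows which items it masks. In a clean block, (2.1) and Lemma A.1 reveal the $\mathcal R'$-coordinates of the signature of every unmasked item.

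By Lemma A.2, the block of a given item fails to be clean with probability $O(n^{-1/5})$. By (A.1), the majority over the eleven partitions is wrong for this item with probability $O(n^{-11/10})$. So w.h.p. we learn the partial signatures of all unmasked items.

Group these items by partial signature. Each group is a union of classes. By (S1), the groups of size below $L^4$ are exactly the unmasked classes of size below $L^4$. Knowing their members, we compute their full signatures and overwrite $\tilde\sigma$ on them. The masked classes of size below $L^4$ contain at most $\lceil\sqrt n\rceil L^4\le n/L^8$ items. ∎

### C.2 Proof of Proposition 3.5

*Light items.* Let $x$ be light, and let $Y$ be its block in one partition of part (d). With mask $P$, the unmasked items are the light ones. If $Y$ is clean, then (2.1) gives the sum of the signatures of its light items. Subtract the estimated signatures of those other than $x$, reading $\bot$ as zero. If these estimates are correct, the result is the signature of $x$.

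By Lemma A.2, (S3) and (A.2), this fails with probability at most
$$L^6\cdot L^{-8}+L^3\cdot4L^{-8}\le2L^{-2}.$$
By (A.1), the majority over the $L$ partitions is wrong with probability at most $(8/L^2)^{L/2}\le n^{-2}$. So w.h.p. all light items are recovered. Assume this from now on.

*Heavy items.* A labelling $\tau$ is *admissible* if it is correct on the light items and on $P$, and assigns heavy classes to all other items. We turn $\tilde\sigma$ into an admissible labelling by inserting the known values and replacing inadmissible ones by an arbitrary heavy class. This creates no new errors.

A block of part (e) is *violated* if $|\tau(A)|\ne r(A)$ for one of its checks $A$. A block without errors is not violated, since $\tau$ is correct on $P$.

**Lemma C.1.** *A block with exactly one error is violated.*

*Proof.* Let $x$ be the wrong item of the block $Y$, and put $c=\sigma(x)$ and $c'=\tau(x)$. Both classes are heavy. It suffices to find a check $A\ni x$ such that $A\setminus\{x\}$ separates $c$ and $c'$.

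If $Y\setminus\{x\}$ meets neither class, take $A=Y\cup S$, where $S\in\mathcal S$ separates them.

Otherwise, note that a dyadic interval can be extended to its parent one position at a time, through initial or final segments of the parent. So there is a chain of checks from $\{x\}$ to $Y$ that adds one item at a time. Take the first check in this chain that contains an item of $c\cup c'$ other than $x$. ∎

**Lemma C.2.** *W.h.p., every set of $g$ items with $1\le g\le n/B^3$ meets more than $6g$ blocks of part (e).*

*Proof.* Expose the $8g$ positions of a fixed set one by one. Each lands in a block that the set already occupies with conditional probability at most $2gB/n$. If the set meets at most $6g$ blocks, this happens at least $2g$ times. The total failure probability is thus at most
$$\sum_{1\le g\le n/B^3}\Big(\frac{en}g\Big)^g2^{8g}\Big(\frac{2gB}n\Big)^{2g}\le\sum_{g\ge1}\Big(\frac{2^{12}}B\Big)^g=o(1).\qquad∎$$

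The decoder now proceeds as in [14]. As long as an admissible change of a single label reduces the number of violated blocks, it makes such a change. This takes polynomial time.

Assume the conclusion of Lemma C.2, and suppose that there are $g$ errors with $1\le g\le n/B^3$. They have $8g$ incidences with more than $6g$ blocks. So more than $4g$ blocks contain exactly one error, and these are violated. In particular, some wrong item is the only error in at least five of its eight blocks. Correcting it reduces the number of violated blocks, so the search cannot stop here.

Let $g_0\le n/\Lambda^7$ be the initial number of errors. As $B^3=O(\Lambda^6)$, we have $2g_0\le n/B^3$. At most $8g_0$ blocks are violated at any time. If $g_0=0$, the search stops at once. Otherwise the number of errors changes by at most one per step, and it never reaches $2g_0$, since more than $8g_0$ blocks would then be violated. Hence the search stops with no errors. ∎

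## D PROOFS OF THE LOWER BOUNDS

Fix a deterministic scheme with $m$ non-empty pools.

### D.1 Proof of Proposition 4.1

Let $\mathcal K$ be the set of numbers $\kappa=2^{2^i}$ with $i\ge0$ and $\kappa\le\min\{k,n/2\}$. Then $|\mathcal K|\ge\ln\ln k$. Choose $\kappa\in\mathcal K$ uniformly, give the items independent uniform labels from $\{1,\dots,\kappa\}$, and partition them by label. Given $\kappa$, let $\eta_\kappa$ be the success probability and let $H_\kappa$ denote entropy in nats.

Given $\kappa$, each partition has probability at most $\kappa^{\kappa-n}\le\kappa^{-n/2}$. On the event of success, the answers determine the partition. Hence
$$\sum_AH_\kappa(r(A))\ge H_\kappa(\text{answers})\ge\eta_\kappa H_\kappa(\text{answers}\mid\text{success})\ge\eta_\kappa\ln(\eta_\kappa\kappa^{n/2})\ge\frac{\eta_\kappa n}2\ln\kappa-1.\tag{D.1}$$

A pool of size $u$ has $H_\kappa(r(A))\le\ln\min\{u,\kappa\}$. If $u\ge\kappa^2$, then $r(A)=\kappa$ except with probability at most $\kappa e^{-\kappa}$, and so
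$$H_\kappa(r(A))\le\ln2+\kappa e^{-\kappa}\ln\kappa\le1.$$
Now consider $\sum_\kappa H_\kappa(r(A))/\ln\kappa$. The terms with $\kappa\ge u$ sum to at most $2$. At most one $\kappa$ satisfies $\kappa<u<\kappa^2$, and it contributes at most $1$. The remaining terms sum to at most $\sum_\kappa1/\ln\kappa<3$.

Dividing (D.1) by $\ln\kappa$ and summing gives $\frac n2\sum_\kappa\eta_\kappa\le6m+3$. The success probability is therefore at most $(12m+6)/(n|\mathcal K|)\le1/2$. ∎

### D.2 Proof of Proposition 4.2

Put
$$\Gamma:=\lfloor(\log_2L)/6\rfloor,\qquad\omega:=\lfloor(\log_2\Gamma)/100\rfloor=\Theta(\ln\ln\ln n),$$
and suppose that $m\le\omega n/4$. Choose $j$ uniformly from $\{\Gamma+1,\dots,2\Gamma\}$ and let $p:=2^{-j}$, so that $L^{-1/3}\le p\le2^{-\Gamma}$. Given $p$, the items independently receive the labels $0,1,2$ with probabilities $1-2p,p,p$.

Call $x$ *hidden* if it has label $1$ and, for every pool $A\ni x$, the set $A\setminus\{x\}$ contains both of the labels $1,2$ or neither. Changing the label of a hidden item to $2$ alters no answer, and it preserves the probability of the labelling.

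It suffices to show that w.h.p. there are at least $n^{1/4}$ hidden items. Indeed, such a labelling has at most $n^{-1/4}$ times the probability of its answer vector. For each answer vector, at most six labellings induce the partition that the decoder outputs. So the success probability is at most $6n^{-1/4}+o(1)$.

*Step 1: Disjoint neighbourhoods.* Call a pool *short* if it has at most $L^2$ items. As $pL^2\ge L^{5/3}$, w.h.p. every other pool contains each of the labels $1,2$ at least twice. Such pools never prevent an item from being hidden.

Let $Q$ be the set of items that lie in more than $\sqrt n$ short pools. Then $|Q|\le mL^2/\sqrt n=o(n)$. The *width* of a short pool is $w(A):=|A\setminus Q|$. Since
$$\sum_{x\notin Q}\ \sum_{\text{short }A\ni x}\frac1{w(A)}\le m\le\frac{\omega n}4,$$
at least $n/2$ items $x\notin Q$ satisfy
$$\sum_{\text{short }A\ni x}\frac1{w(A)}\le\omega.\tag{D.2}$$

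Let $\partial x$ consist of $x$ and all items outside $Q$ that share a short pool with $x$. Under (D.2), $x$ lies in at most $\omega L^2$ short pools, so $|\partial x|\le L^5$. Each item outside $Q$ lies in at most $2\sqrt nL^2$ of the sets $\partial x$. We can thus greedily choose a set $X$ of $\lceil n^{1/3}\rceil$ items outside $Q$ that satisfy (D.2) and have pairwise disjoint sets $\partial x$.

*Step 2: Narrow pools.* Fix $x\in X$, and let $d(b)$ count the short pools of width at most $b$ that contain $x$. By (D.2), $\sum_{i\ge0}d(2^i)/2^i\le2\omega$. Hence some $b=2^i$ with $\omega\le i\le21\omega$ satisfies $d(b)\le b/10$. In particular,
$$2^\omega\le b\le\Gamma^{1/4}.$$

Let $\mathcal A$ be the family of these $d(b)$ pools, and call the other short pools containing $x$ *wide*. The *link* of a pool is $\ell(A):=A\setminus(Q\cup\{x\})$. Choose an inclusion-maximal, possibly empty, subfamily $\mathcal B\subseteq\mathcal A$ such that $Z:=\bigcup_{A\in\mathcal B}\ell(A)$ has at most $2|\mathcal B|$ items.

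By maximality, the links of any $g\ge1$ pools of $\mathcal A\setminus\mathcal B$ cover more than $2g$ items outside $Z$. By Hall's theorem, we can assign to each of these pools two items of $\ell(A)\setminus Z$, with all assigned items distinct. Let $F$ consist of $Z$ and the assigned items. Then $|F|\le2|\mathcal A|\le b/5$. None of these choices depends on $p$ or on the labels.

*Step 3: The labels on $Q$.* Call $x$ *favourable* if, for each $A\in\mathcal B$, the set $A\cap Q$ contains both of the labels $1,2$ or neither. Given $p$, a set of $u$ items contains exactly one of these two labels with probability at most $2\min\{up,e^{-up}\}$. Summed over all $p=2^{-j}$, this is at most $8$: the terms with $up\le1$ and those with $up>1$ each contribute at most $4$.

Therefore $x$ is unfavourable with probability at most $8|\mathcal B|/\Gamma\le\Gamma^{-3/4}$. By Markov's inequality, w.h.p. at least half of $X$ is favourable. Condition on a value of $p$ and labels on $Q$ for which this holds.

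*Step 4: The labels on $\partial x$.* Let $\mathcal E_x$ be the event that

1. $x$ has label $1$, all items of $Z$ have label $0$, and each assigned pair carries the labels $1$ and $2$;
2. for each wide pool $A$, both labels $1,2$ occur in $\ell(A)\setminus F$.

The two conditions are independent, and the first has probability at least $p^{1+b}$.

For the second, generate the labels in two stages. Each item receives a uniform colour from $\{1,2\}$. It then keeps this colour as its label with probability $2p$, and receives label $0$ otherwise.

A wide pool of width $w$ has $|\ell(A)\setminus F|\ge w-1-b/5\ge w/2$. So this set contains at least $w/8$ items of each colour, except with probability at most $2e^{-w/16}$. By (D.2), these probabilities sum to at most $2\omega\max_{w>b}we^{-w/16}$, which is $o(1)$ because $b\ge2^\omega$.

Fix colours for which all these bounds hold. The event that a given set keeps an item of a given colour is increasing in the second-stage choices. By Harris' inequality, the second condition has probability at least
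$$\prod_{A\text{ wide}}\big(1-e^{-pw(A)/4}\big)^2.$$
By (D.2), at most $\omega p^{-2}$ wide pools have width at most $p^{-2}$, and each contributes a factor of at least $p^2$. The other factors have product at least
$$1-2\omega\max_{w\ge p^{-2}}we^{-pw/4}\ge1-2\omega p^{-2}e^{-1/(4p)}=1-o(1).$$
Since $p^{-2}\le L^{2/3}$, we obtain
$$\mathbb P(\mathcal E_x)\ge\tfrac12\,p^{\,1+b+2\omega p^{-2}}\ge\exp(-L^{3/4})=n^{-o(1)}.$$

The events $\mathcal E_x$ with $x\in X$ depend on the disjoint sets $\partial x$, which avoid $Q$. They are therefore independent under our conditioning. The number of favourable $x$ for which $\mathcal E_x$ holds has mean at least $n^{1/3-o(1)}$, so w.h.p. it is at least $n^{1/4}$.

Each such $x$ is hidden. Pools in $\mathcal B$ satisfy the definition because $x$ is favourable and their links carry only label $0$. Every other short pool containing $x$ has both labels in its link, and the remaining pools were handled in Step 1. ∎
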